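\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cD}{\mathcal D^\dagger}
\newcommand{\cL}{\mathcal L^\dagger}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\sP}{\mathscr P^N}
\newcommand{\sU}{\mathscr U}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\title[A sharp comparison theorem]{A Sharp Comparison Theorem for $p$-adic GKZ Hypergeometric $\mathcal D$-Modules and Complexes}
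\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all $\gamma\in\Z_p^n$ for which the natural morphism from the $p$-adic GKZ hypergeometric complex to the hypergeometric arithmetic $\mathcal D$-module is a quasi-isomorphism, and all $\gamma$ for which the latter is coherent. When either property fails, it fails at every point. The criterion extends to non-normal semigroups, and hence to the $p$-adic GKZ system itself. As applications, we classify these systems up to isomorphism and decide exactly when they have a Frobenius structure; for rational $\gamma$ they always do, for a suitable power of Frobenius. We also show that for every $\gamma\in\Z_p^n$ the GKZ complex gives an overconvergent isocrystal of rank $n!\vol(\Delta)$ on the nondegenerate locus.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The GKZ hypergeometric system}
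Fix an integer $n\times N$ matrix $A=(w_{ij})$ of rank $n$, with columns $w_1,\dots,w_N$, and put $\N=\Z_{\ge0}$. The system of Gelfand, Kapranov and Zelevinsky \cite{GKZ} with parameter $\gamma$ is generated by the Euler operators
\[
Z_{i,\gamma}=\sum_jw_{ij}x_j\partial_j+\gamma_i\qquad(1\le i\le n)
\]
and by the binomials $\partial^u-\partial^{u'}$ with $u,u'\in\N^N$ and $Au=Au'$.

Over $\mathbb C$, it is known exactly when this system comes from the torus. Suppose that $\Z A=\Z^n$ and that $\N A$ is pointed. Schulze and Walther \cite{SW} proved that the system is naturally isomorphic to the Fourier transform of the direct image of the Kummer connection if and only if the parameter is not strongly resonant. Their proof rests on an acyclicity criterion of Matusevich, Miller and Walther \cite[Proposition 5.3]{MMW}. For homogeneous $A$, Saito \cite[Theorem 2.1]{Sa} classified the systems up to isomorphism. We prove $p$-adic theorems of the same precision, with no further hypothesis on $A$.

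\subsection{The $p$-adic GKZ hypergeometric complex and $\mathcal D$-module}
Let $K/\Q_p$ be a finite extension containing an element $\pi$ with $\pi^{p-1}=-p$. Denote its ring of integers by $R$ and its residue field by $\kappa=\mathbb F_q$. Let $\sP$ be the formal projective space over $R$, and put $\cD=\mathcal D^\dagger_{\sP,\Q}({}^\dagger\infty)$. Set
\[
F(x,t)=\sum_jx_jt^{w_j},\qquad \delta=\sum_j\mathbb R_{\ge0}w_j .
\]
Let $H_b$ run over the primitive integral linear forms which define the facets of $\delta$ and are nonnegative on $\delta$.

Two complexes of $\cD$-modules are attached to $\gamma\in\Z_p^n$. The first is the GKZ hypergeometric complex $C^\bullet_\gamma(\cL)$ of Fu, Li, Wan and Zhang \cite{FLWZ}. It is the Koszul complex of the operators
\[
E_{i,\gamma}=t_i\partial_{t_i}+\gamma_i+\pi\sum_jw_{ij}x_jt^{w_j}
\]
on overconvergent series whose exponents in $t$ lie in $\delta$. The second is $\Hyp_\gamma$, the direct image along $\mathbb T^n\times\mathbb A^N\to\mathbb A^N$ of the isocrystal $\mathcal K_\gamma\otimes F^*\mathcal L_\pi$, shifted by $[-n]$. Here $\mathcal K_\gamma$ and $\mathcal L_\pi$ are the Kummer and Dwork isocrystals. Liu and Zhang \cite{LZ} construct a morphism
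\[
\theta:C^\bullet_\gamma(\cL)\longrightarrow\Hyp_\gamma .
\]
Their main theorem says that $\theta$ is a quasi-isomorphism if no $H_b(\gamma)$ is a positive integer or a $p$-adic Liouville number. They also give an example with $n=N=1$ in which $\Hyp_\gamma$ is not coherent. For hypergeometric equations in one variable, a comparison under a non-Liouville hypothesis is due to Miyatani \cite{Mi}.

Recall that the \emph{type} of $\alpha\in\Z_p$ (see \cite[Chapter 13]{Ke}) is
\[
\type(\alpha)=\liminf_{m\to+\infty}|\alpha-m|_p^{1/m}.
\]
Thus $\alpha$ is non-Liouville when both $\alpha$ and $-\alpha$ have type $1$. Our main result is the following.

\begin{thm}\label{main}
Let $\gamma\in\Z_p^n$.
\begin{itemize}
\item[(i)] The morphism $\theta$ is a quasi-isomorphism if and only if
\[
H_b(\gamma)\notin\Z_{>0}\quad\text{and}\quad\type(H_b(\gamma))=1\qquad\text{for every }b.
\]
Otherwise $H^n(\theta)$ is not surjective on any stalk.
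\item[(ii)] The complex $\Hyp_\gamma$ lies in $D^b_{\mathrm{coh}}(\cD)$ if and only if $\type(H_b(\gamma))=1$ for every $b$. Otherwise no stalk of $H^n(\Hyp_\gamma)$ is finitely generated over the stalk of $\cD$.
\end{itemize}
\end{thm}

In particular, neither property can be restored by passing to a nonempty open subset of $\sP$. The condition in (i) is strictly weaker than that of \cite{LZ}; see Remark \ref{examples}. Its sufficiency could also be extracted from the proof given there, which uses only one side of the non-Liouville hypothesis. The necessity statements, and the extension that follows, require other arguments.

\subsection{Non-normal supports}\label{supports}
Call $S\subseteq\Z^n$ \emph{admissible} if it is a finite, possibly empty, union of sets $v+M$, where $v\in\Z^n$ and $M\subseteq\Z^n$ is a finitely generated monoid containing $\N A$. Call it \emph{finitely generated} if each $M$ can be taken to be $\N A$. Using series with exponents in $S$, we get a complex $C^\bullet_\gamma(S)$. The sets $\delta\cap\Z^n$ and $\Z^n$ give $C^\bullet_\gamma(\cL)$ and $\Hyp_\gamma$. The set $\N A$ gives the $p$-adic GKZ system itself:
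\[
H^n(C^\bullet_\gamma(\N A))=\mathcal M^\dagger_\gamma:=\cD\Big/\Big(\sum_i\cD Z_{i,\gamma}+\sum_{Au=Au'}\cD\big((\partial/\pi)^u-(\partial/\pi)^{u'}\big)\Big).
\]

We write $|v|$ for the $\ell^1$-norm on $\Z^n$, and $|v|_p$ for the maximum norm on $\Z_p^n$. Let
\[
d(v)=\min\{|v-w|:w\in\N A\}\qquad(v\in\Z^n).
\]
We say that $\gamma$ is \emph{nonresonant along} a set $Q\subseteq\Z^n$ if for every $0<\eta<1$ there is a $c>0$ such that
\begin{equation}\label{NR}
|\gamma+v|_p\ge c\,\eta^{d(v)}\qquad\text{for all }v\in Q.
\end{equation}
When $d$ is bounded on $Q$, this just means that $-\gamma$ is not in the $p$-adic closure of $Q$. We deduce Theorem \ref{main} from the next statement.

\begin{thm}\label{general}
Let $S'\subseteq S$ be admissible sets, and let $\gamma\in\Z_p^n$.
\begin{itemize}
\item[(i)] If $\gamma$ is nonresonant along $S\setminus S'$, then $C^\bullet_\gamma(S')\to C^\bullet_\gamma(S)$ is a quasi-isomorphism. Otherwise the induced map on $H^n$ is not surjective on any stalk.
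\item[(ii)] If $\gamma$ is nonresonant along $\{v\in S:d(v)>m\}$ for some $m$, then $C^\bullet_\gamma(S)$ lies in $D^b_{\mathrm{coh}}(\cD)$. Otherwise no stalk of $H^n(C^\bullet_\gamma(S))$ is finitely generated.
\end{itemize}
\end{thm}

\begin{cor}\label{SW}
The natural map $\mathcal M^\dagger_\gamma\to H^n(\Hyp_\gamma)$ is an isomorphism if and only if every $H_b(\gamma)$ has type $1$ and
\[
-\gamma\notin\bigcup_{\mu\in\Z^n}\overline{(\mu+\N A)\setminus\N A},
\]
where the bar denotes closure in $\Z_p^n$.
\end{cor}

This is the $p$-adic form of the theorem of Schulze and Walther. Their condition involves Zariski closures, and the two conditions can differ even at $\gamma=0$; see Remark \ref{examples}.

\subsection{Isomorphism classes, Frobenius structures and rank}
For $\tau\subseteq\{1,\dots,N\}$, let $\N\tau$, $\Z\tau$ and $\Z_p\tau$ be the spans of the $w_j$ with $j\in\tau$. For $Y=\gamma+S$, put
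\[
\Lambda_\tau(Y)=\big((Y+\Z\tau)\cap\Z_p\tau\big)/\Z\tau\ \subseteq\ \Z_p\tau/\Z\tau .
\]
This set is finite, because $\Z\tau$ has finite index in $\Z^n\cap\Z_p\tau$. It is a $p$-adic version of the invariant $E_\tau$ of Saito \cite{Sa}.

\begin{thm}\label{classification}
Let $S,S'$ be finitely generated, and let $\gamma,\gamma'\in\Z_p^n$. The following are equivalent.
\begin{itemize}
\item[(a)] $C^\bullet_\gamma(S)\cong C^\bullet_{\gamma'}(S')$ in $D^b_{\mathrm{coh}}(\cD)$.
\item[(b)] $H^n(C^\bullet_\gamma(S))\cong H^n(C^\bullet_{\gamma'}(S'))$.
\item[(c)] $\Lambda_\tau(\gamma+S)=\Lambda_\tau(\gamma'+S')$ for every $\tau$.
\item[(d)] The sets $\gamma+S$ and $\gamma'+S'$ coincide in a neighborhood of $0$ in $\Z_p^n$.
\end{itemize}
\end{thm}

Both \cite{FLWZ} and \cite{LZ} express doubt that $\mathcal M^\dagger_\gamma$ has a Frobenius structure in general. The next theorem settles this question. For a power $r>1$ of $q$, let $\Fr_r$ be the endomorphism $x_j\mapsto x_j^r$ of $\sP$.

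\begin{thm}\label{frobenius}
Let $S$ be finitely generated, let $\gamma\in\Z_p^n$, and put $\mathcal M=H^n(C^\bullet_\gamma(S))$.
\begin{itemize}
\item[(i)] $\Fr_r^*\mathcal M\cong\mathcal M$ if and only if multiplication by $r$ permutes $\Lambda_\tau(\gamma+S)$ for every $\tau$.
\item[(ii)] If $\mathcal M\ne0$, such an $r$ exists if and only if $\gamma\in\Q^n$.
\end{itemize}
\end{thm}

So $\mathcal M^\dagger_\gamma$ has a Frobenius structure for every $A$ and every rational $\gamma\in\Z_p^n$, although the choice $r=q$ can fail even when $\gamma\in\Z^n$ (Remark \ref{period}).

Finally, let $\Delta$ be the convex hull of $0,w_1,\dots,w_N$. Let $U_0\subseteq\mathbb A^N_\kappa$ be the nondegenerate locus. It consists of the $x$ such that, for each face of $\Delta$ avoiding $0$, the part of $F(x,t)$ supported on that face has no critical point on the torus over $\bar\kappa$. The following rank formula is proved in \cite{LZ} when $(q-1)\gamma\in\Z^n$.

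\begin{thm}\label{rank}
Let $T$ be a divisor of $\mathbb P^N_\kappa$ containing the complement of $U_0$. For every $\gamma\in\Z_p^n$, the module $({}^\dagger T)H^n(C^\bullet_\gamma(\cL))$ is an isocrystal of rank $n!\vol(\Delta)$, overconvergent along $T$. The same holds for $({}^\dagger T)H^n(\Hyp_\gamma)$ if and only if every $H_b(\gamma)$ has type $1$.
\end{thm}

To prove sufficiency in Theorem \ref{general}, we turn the $E_{i,\gamma}$ into multiplication operators on Mahler series and invert them by interpolation. This is an analytic version of the use of distractions and standard pairs in \cite{SST} and \cite{Sa}. To prove necessity, we pair with the coefficients of $e^{\pi F}$, as in Dwork's dual theory. The pairing loses a power of $|\gamma+v|_p$, and we recover it by applying the assumed surjectivity $N+1$ times. The Frobenius arguments use the splitting functions of Dwork \cite{Dw}, and the reduction modulo $p$ in Theorem \ref{rank} follows Adolphson and Sperber \cite{AS}.

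Section \ref{s1} lists the results on arithmetic $\mathcal D$-modules that we need. Section \ref{s2} constructs the complexes $C^\bullet_\gamma(S)$ and describes them by Mahler series. Section \ref{s3} proves Theorems \ref{main} and \ref{general} and Corollary \ref{SW}. Section \ref{s4} proves the remaining theorems.

\section{Arithmetic $\mathcal D$-modules}\label{s1}

\subsection{Overconvergent functions and operators}\label{operators}
We normalize $|p|_p=p^{-1}$. The letter $\rho$ denotes an element of $p^{\Q}$ greater than $1$. If $\sU$ is an affine open subset of $\sP$, or $\sP$ itself, let $B_\rho(\sU)$ be the algebra of analytic functions on the part of the tube of $\sU$ where all $|x_j|_p\le\rho$. Write $|\cdot|_\rho$ for its spectral norm. The sheaf $\cO=\cO_{\sP,\Q}({}^\dagger\infty)$ has sections $\varinjlim_\rho B_\rho(\sU)$. A linear map between such limits of Banach spaces is called \emph{continuous} if it maps each step boundedly into some step.

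By Noot-Huyghe \cite[Theorem 2.3.4]{NH2}, $\cD(\sU)$ consists of the series $\sum_ua_u(\partial/\pi)^u$ with $|a_u|_\rho\rho^{|u|}\to0$ for some $\rho$. Legendre's formula gives
\begin{equation}\label{legendre}
p^{-Nh}\le\big|\pi^{|u|}/u!\big|_p\le1\qquad\text{if }0\le u_j<p^h\text{ for all }j.
\end{equation}
Hence one may use $\partial^{[u]}=\partial^u/u!$ in place of $(\partial/\pi)^u$.

\subsection{Three known theorems}\label{known}
The sheaf of rings $\cD$ is coherent \cite{B1}. Put $D^\dagger=\cD(\sP)$. The following results are used only in Section \ref{s4}.
\begin{enumerate}
\item Taking global sections is an exact equivalence from coherent $\cD$-modules to coherent $D^\dagger$-modules \cite[5.3.3]{NH1}.
\item The functor $\Fr_r^*$ is an autoequivalence of the category of coherent $\cD$-modules. This is Frobenius descent \cite[\S4.2]{B2}.
\item Let $T$ be a divisor. A coherent $\mathcal D^\dagger_{\sP,\Q}({}^\dagger T)$-module which is $\cO_{\sP,\Q}$-coherent outside $T$ is an isocrystal overconvergent along $T$. This is due to Berthelot; see \cite[Theorem 6.2.8]{Ca}.
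\end{enumerate}

\section{$p$-adic GKZ hypergeometric complexes}\label{s2}

\subsection{Construction of $C^\bullet_\gamma(S)$}
For $Q\subseteq\Z^n$, let $L_\rho(Q)(\sU)$ be the Banach space of series $\sum_{v\in Q}a_vt^v$ with $a_v\in B_\rho(\sU)$ and $|a_v|_\rho\rho^{|v|}\to0$. The limit over $\rho$ defines a sheaf of $\cO$-modules $\cL(Q)$. We write $L^\dagger(Q)$ for its global sections.

If $S$ is admissible, then $\cD$ acts on $\cL(S)$, with $\partial_j$ acting as $\partial/\partial x_j+\pi t^{w_j}$. Thus
\begin{equation}\label{action}
\partial^{[u]}(at^v)=\sum_{u'+u''=u}\partial^{[u']}(a)\,\frac{\pi^{|u''|}}{u''!}\,t^{v+Au''}.
\end{equation}
The operators $E_i=E_{i,\gamma}$ are commuting $\cD$-linear endomorphisms of $\cL(S)$. We define $C^\bullet_\gamma(S)$ to be their Koszul complex, in degrees $0,\dots,n$, with differential
\[
\mathrm d=\sum_iE_i\,\frac{dt_i}{t_i}\wedge .
\]
By \cite[Section 2]{LZ}, the morphism $\theta$ is the inclusion $C^\bullet_\gamma(\delta\cap\Z^n)\to C^\bullet_\gamma(\Z^n)$.

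For $v\in\Z^n$, multiplication by $t^v$ identifies $C^\bullet_{\gamma+v}(S)$ with $C^\bullet_\gamma(v+S)$. So the complex is unchanged by integral translations that preserve the set $\gamma+S$.

Note that $d(v)\le|v|$, and that $d(v+w)\le d(v)$ for $w\in\N A$. Since $K[\N A]$ is Noetherian, a set $S$ with $S+\N A\subseteq S$ is finitely generated exactly when $d$ is bounded on $S$. This is the case for $\delta\cap\Z^n$. Inequalities between vectors are meant coordinatewise.

\begin{lem}\label{gordan}
Let $S$ be a finite union of translates of finitely generated submonoids of $\Z^n$. There is an integer $C\ge1$ with the following property. If $\mu\in\Z^n$, $u\in\N^N$ and $\mu+Au\in S$, then $\mu+Au'\in S$ for some $u'\in\N^N$ with $u'\le u$ and $|u'|\le C(1+|\mu|)$.
\end{lem}

\begin{proof}
We may assume that $S=A'\N^k$ for an integer matrix $A'$, and that $\mu$ lies in a fixed closed orthant. By Gordan's lemma, the triples $(\mu,u,z)$ with $\mu$ in this orthant, $u\in\N^N$, $z\in\N^k$ and $\mu+Au=A'z$ form a finitely generated monoid. Write the given triple as a sum of generators, and discard the summands whose first entry is zero. The norm is additive on an orthant, so at most $|\mu|$ summands remain. Their sum $(\mu,u',z')$ has the required properties.
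\end{proof}

The next proof is the Gr\"obner basis argument of \cite{FLWZ}, adapted to a general support.

\begin{prop}\label{coherent}
Let $S=\bigcup_{\alpha=1}^k(v_\alpha+\N A)$. Then $\cL(S)$ is a coherent $\cD$-module. The map $(\cD)^k\to\cL(S)$ given by $e_\alpha\mapsto t^{v_\alpha}$ has a continuous $\cO$-linear section. Moreover, $H^n(C^\bullet_\gamma(\N A))=\mathcal M^\dagger_\gamma$.
\end{prop}

\begin{proof}
Put $y=\partial/\pi$. The monomial $y^ue_\alpha$ maps to $t^{v_\alpha+Au}$. Fix a term order on these monomials that refines the degree $|u|$. For $v\in S$, let $m_v$ be the least monomial mapping to $t^v$. Lemma \ref{gordan}, applied to the sets $\{-v_\alpha\}$, gives $\deg m_v\le C(1+|v|)$. Hence $t^v\mapsto m_v$ defines a continuous section.

The monomials other than the $m_v$ span a $K[y]$-submodule, which is generated by finitely many of them. Subtracting from each generator the $m_v$ with the same image gives binomials $\beta_1,\dots,\beta_l$. If a monomial $m$ maps to $t^v$, the division algorithm gives $m-m_v=\sum P_i\beta_i$ with $P_i\in\Z[y]$ and $\deg P_i\le\deg m$. These identities can be summed with overconvergent coefficients. So the $\beta_i$ generate the kernel over $\cD$, and $\cL(S)$ is coherent. The last assertion follows from this presentation and from $E_i(1)=Z_{i,\gamma}\cdot1$.
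\end{proof}

\subsection{Mahler series}\label{mahler}
Let $s=(s_1,\dots,s_N)$. Let $\cA_\rho$ be the space of functions $f=\sum_{u\in\N^N}c_u\binom su$ on $\Z_p^N$, with $c_u\in K$ and $|c_u|_p\rho^{|u|}\to0$. Put $\|f\|_\rho=\max|c_u|_p\rho^{|u|}$. The product $\binom su\binom s{u'}$ is an integral combination of the $\binom s{u''}$ with $u,u'\le u''\le u+u'$. Hence $\cA_\rho$ is a Banach algebra with submultiplicative norm. An affine function with coefficients in $\Z_p$ has norm at most $\rho$.

Give the monomial $x^ut^v$ the \emph{weight} $\mu=v-Au$, and attach to it the function $\pi^{-|u|}u!\binom su$. The sizes $|u|+|v|$ and $|u|+|\mu|$ bound each other up to a constant factor. By \eqref{legendre}, we obtain an identification, continuous in both directions,
\[
L^\dagger(\Z^n)=\varinjlim_\rho\big\{(f_\mu)_{\mu\in\Z^n}:f_\mu\in\cA_\rho,\ \|f_\mu\|_\rho\,\rho^{|\mu|}\to0\big\}.
\]
Let $e_j$ be the $j$-th unit vector. From $(u+e_j)!\binom s{u+e_j}=(s_j-u_j)\,u!\binom su$ we get
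\begin{equation}\label{diagonal}
(x_j\partial_jf)_\mu=s_jf_\mu,\qquad (E_if)_\mu=(\gamma+\mu+As)_i\,f_\mu .
\end{equation}

Let $S$ be admissible. The set of $u\in\N^N$ with $\mu+Au\notin S$ is closed downwards, and the matrix $\big(\binom u{u'}\big)$ is unitriangular. Therefore
\begin{equation}\label{vanishing}
f\in L^\dagger(S)\iff f_\mu(u)=0\ \text{ whenever }u\in\N^N\text{ and }\mu+Au\notin S.
\end{equation}

A \emph{multiplier} is a family of functions $(g_\mu)_{\mu\in\Z^n}$ such that for every $0<\eta<1$ there is a $\rho$ with $g_\mu\in\cA_\rho$ for all $\mu$ and $\sup_\mu\|g_\mu\|_\rho\,\eta^{|\mu|}<\infty$. Multipliers form a commutative ring, which contains the $E_i$ by \eqref{diagonal}. This ring acts on $L^\dagger(\Z^n)$ by continuous operators. It preserves each $L^\dagger(S)$ by \eqref{vanishing}.

\begin{lem}\label{bezout}
Suppose that $\beta\in\Z_p^n$ has $p$-adic distance $\epsilon>0$ from $\Z_p\tau$. Then there are functions $g_1,\dots,g_n$ such that
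\[
\sum_ig_i(s)\Big(\beta_i+\sum_{j\in\tau}w_{ij}s_j\Big)=1,
\]
and such that $g_i\in\cA_\rho$ and $\|g_i\|_\rho\le\epsilon^{-1}$ for all $\rho<p$.
\end{lem}

\begin{proof}
The statement is invariant under $\mathrm{GL}_n(\Z_p)$. So we may assume that $\Z_p\tau=\prod_ia_i\Z_p$ with $a_i\in\Z_p$. For some $i$ we then have $|\beta_i|_p=\epsilon>|a_i|_p$. The linear form $l=\sum_{j\in\tau}w_{ij}s_j$ satisfies $\|l/\beta_i\|_\rho\le\rho/p<1$. Take $g_i=(\beta_i+l)^{-1}$, and let the other functions be zero.
\end{proof}

\section{Proof of the comparison theorems}\label{s3}

\begin{prop}\label{sufficient}
Let $S'\subseteq S$ be admissible, and suppose that $\gamma$ is nonresonant along $Q=S\setminus S'$. Then $C^\bullet_\gamma(S)/C^\bullet_\gamma(S')$ has an $\cO$-linear contracting homotopy.
\end{prop}

\begin{proof}
We first work with global sections. Fix $\mu\in\Z^n$, and put $m=C(1+|\mu|)$, where $C$ is the constant of Lemma \ref{gordan} for $S'$. Let
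\[
J_\mu=\{u\in\N^N:\mu+Au\in Q\},\qquad \epsilon_\mu=\inf_{u\in J_\mu}|\gamma+\mu+Au|_p,
\]
with $\epsilon_\mu=1$ if $J_\mu$ is empty. Since $d(\mu+Au)\le|\mu|$, the hypothesis gives
\begin{equation}\label{eps}
\inf_\mu\epsilon_\mu\,\eta^{-|\mu|}>0\qquad\text{for every }0<\eta<1.
\end{equation}

Define the \emph{cell} of $u\in J_\mu$ to be the pair $(\tau,a)$, where $\tau=\{j:u_j\ge m\}$, and $a$ is obtained from $u$ by setting the coordinates in $\tau$ equal to zero. We claim that $u+\N^\tau\subseteq J_\mu$. If not, then $\mu+Au''\in S'$ for some $u''\in u+\N^\tau$. Lemma \ref{gordan} gives $u'\le u''$ with $|u'|\le m$ and $\mu+Au'\in S'$. But then $u'\le u$, so $\mu+Au\in S'$, a contradiction.

As $\N\tau$ is dense in $\Z_p\tau$, the claim shows that $\gamma+\mu+Aa$ has distance at least $\epsilon_\mu$ from $\Z_p\tau$. Let $g_{\tau,a,i}$ be the functions that Lemma \ref{bezout} attaches to $\beta=\gamma+\mu+Aa$. Put
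\[
\chi_{\tau,a}(s)=\prod_{j\notin\tau}\ \sum_{k=a_j}^{m-1}(-1)^{k-a_j}\binom k{a_j}\binom{s_j}k .
\]
Then $\|\chi_{\tau,a}\|_\rho\le\rho^{Nm}$. Suppose that $u\in\N^N$ has $u_j<m$ for all $j\notin\tau$. Then $\chi_{\tau,a}(u)$ equals $1$ if $u_j=a_j$ for all these $j$, and equals $0$ otherwise.

For each $\tau$ and $i$, define
\[
G_{\tau,i,\mu}=\sum_a\chi_{\tau,a}\,g_{\tau,a,i},
\]
where $a$ runs over the vectors such that $(\tau,a)$ is the cell of an element of $J_\mu$. For $\rho<p$ we have
\[
\|G_{\tau,i,\mu}\|_\rho\le\rho^{NC(1+|\mu|)}\epsilon_\mu^{-1}.
\]
Since $\rho$ can be taken arbitrarily close to $1$, \eqref{eps} shows that $G_{\tau,i}=(G_{\tau,i,\mu})_\mu$ is a multiplier. By construction, the $\mu$-component of $\sum_iG_{\tau,i}E_i$ takes the value $1$ at each $u\in J_\mu$ whose cell has first entry $\tau$. Expand the finite product
\[
\prod_\tau\Big(1-\sum_iG_{\tau,i}E_i\Big)=1-\sum_iG_iE_i,
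\]
where the $G_i$ are multipliers. The $\mu$-component of this product vanishes on all of $J_\mu$. By \eqref{vanishing}, the product maps $L^\dagger(S)$ into $L^\dagger(S')$. Let $\iota_i$ be contraction with $t_i\partial_{t_i}$. Then $\mathsf h=\sum_iG_i\iota_i$ is a continuous contracting homotopy on the global sections of the quotient complex.

It remains to make the homotopy $\cO$-linear. The terms of the quotient complex are finite sums of copies of $\cL(Q)$. Let $\Phi$ be a continuous $K$-linear map between their global sections. Let $\Phi^\sharp$ be the continuous $\cO$-linear map of sheaves that agrees with $\Phi$ on the elements $t^v\,dt_I/t_I$. It exists because for each $\rho$ there are $\rho'\le\rho$ and $c$ with $\|\Phi(t^v\,dt_I/t_I)\|_{\rho'}\le c\rho^{|v|}$ for all $v$. Set $\mathsf k^{n+1}=0$, and define by descending induction
\[
\varphi^j=1-\mathsf k^{j+1}\mathrm d,\qquad \mathsf k^j=(\mathsf h\varphi^j)^\sharp .
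\]
If $\mathrm d\mathsf k^{j+1}+\mathsf k^{j+2}\mathrm d=1$, then $\mathrm d\varphi^j=0$, so $\mathrm d\mathsf h\varphi^j=\varphi^j$ on global sections. Since $\mathrm d$ and $\varphi^j$ are continuous and $\cO$-linear, we get $\mathrm d\mathsf k^j=\varphi^j$. Thus $\mathsf k$ is a contracting homotopy of sheaves.
\end{proof}

Both necessity statements come from the following estimate, in which $k=0$ is allowed.

\begin{prop}\label{estimate}
Let $S'\subseteq S$ be admissible. Suppose that some stalk of the cokernel of
\[
H^n(C^\bullet_\gamma(S'))\longrightarrow H^n(C^\bullet_\gamma(S))
\]
is generated by $k$ elements over the stalk of $\cD$. Then there is a $\rho>1$ with the following property. For each $0<\eta<1$ there is a constant $C$ such that
\begin{equation}\label{key}
\eta^{d(v)}\le C\max\big\{p^{-h},\ k\,p^{Nh}\rho^{-d(v)}\big\}
\end{equation}
whenever $v\in S\setminus S'$, $h\in\N$ and $|\gamma+v|_p\le p^{-h}$.
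\end{prop}

\begin{proof}
Let $\mathcal E$ be the completion of the fraction field of $R[[x]]$ for the Gauss norm. For nonempty $\sU$, restriction to the generic point gives a homomorphism $B_\rho(\sU)\to\mathcal E$ of norm at most $1$. For $w\in\Z^n$ put
\[
\mathsf e_w=\sum_{u\in\N^N,\ Au=w}\frac{\pi^{|u|}}{u!}x^u\in R[[x]].
\]
For a local section $g=\sum g_wt^w$ and $v\in\Z^n$, define
\[
\ell_v(g)=\sum_wg_w\,\mathsf e_{v-w}\in\mathcal E .
\]
Then $|\ell_v(g)|\le\sup_w|g_w|$, uniformly in $v$. Also $\ell_v$ kills $\cL(S')$ if $v\notin S'$. Comparing coefficients shows that $\pi\sum_jw_{ij}x_j\mathsf e_{w-w_j}$ equals $\mathsf e_w$ times the $i$-th coordinate of $w$. Hence
\begin{equation}\label{eigen}
\ell_v(E_ig)=(\gamma_i+v_i)\,\ell_v(g).
\end{equation}

Next let $g\in L_\rho(S)(\sU)$, and let $P$ be a section of $\cD$ on a nonempty open subset of $\sU$. We claim that
\begin{equation}\label{decay}
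|\ell_v(Pg)|\le C_{P,g}\,\rho^{-d(v)}\qquad\text{for all }v,
\end{equation}
with the same $\rho$ for every $P$. After shrinking the open set, we may assume that it avoids $\infty$. Then $P=\sum a_u\partial^{[u]}$ with bounded coefficients. Put $\|g\|'=\sup_w|g_w|\rho^{d(w)}$, which is finite. Formulas \eqref{action} and \eqref{legendre}, together with $d(w+Au)\le d(w)$, give $\|\partial^{[u]}g\|'\le\|g\|'$. So $\|Pg\|'$ is finite. Only exponents $w$ with $v-w\in\N A$ contribute to $\ell_v$, and they satisfy $d(w)\ge d(v)$. This proves \eqref{decay}.

Write $\mathcal L$, $\mathcal L'$ and $\mathcal D$ for the stalks of $\cL(S)$, $\cL(S')$ and $\cD$ at the given point. By hypothesis,
\[
\mathcal L=\mathcal L'+\sum_{\alpha=1}^k\mathcal Dg_\alpha+\sum_iE_i\mathcal L .
\]
Substituting this equality into itself $N$ times gives
\begin{equation}\label{iterate}
\mathcal L=\mathcal L'+\sum_{\alpha=1}^k\sum_{|\nu|\le N}\mathcal D\,E^\nu g_\alpha+\sum_{|\nu|=N+1}E^\nu\mathcal L,
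\end{equation}
where $\nu\in\N^n$. Choose $\rho$ and $\sU$ such that the finitely many elements $E^\nu g_\alpha$ in this formula lie in $L_\rho(S)(\sU)$.

By Lemma \ref{gordan} and the definition of $d$, there is a $C_1>0$ such that each $v\in S$ can be written as
\[
v=\mu+Au,\qquad \mu\in S,\quad u\in\N^N,\quad|\mu|\le C_1(1+d(v)).
\]
Given $\eta$, define $\epsilon>0$ by $p^{-\epsilon C_1}=\eta$, and consider the global section
\[
f=\sum_{\mu\in S}p^{\lfloor\epsilon|\mu|\rfloor}t^\mu .
\]
Decompose $f$ according to \eqref{iterate}. By \eqref{eigen} and \eqref{decay}, there is a $C_2$ such that
\begin{equation}\label{upper}
|\ell_{v'}(f)|\le C_2\max\big\{|\gamma+v'|_p^{N+1},\ k\rho^{-d(v')}\big\}\qquad\text{for all }v'\notin S'.
\end{equation}

Now take $v$ and $h$ as in the statement, and write $v=\mu+Au$ as above. Let $u'\le u$ be the vector of least nonnegative residues of $u$ modulo $p^h$, and put $v'=\mu+Au'$. Then $v-v'\in p^h\N A$, so
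\[
v'\notin S',\qquad d(v')\ge d(v),\qquad|\gamma+v'|_p\le p^{-h}.
\]
The element $\ell_{v'}(f)$ lies in $R[[x]]$, and its coefficient of $x^{u'}$ is $p^{\lfloor\epsilon|\mu|\rfloor}\pi^{|u'|}/u'!$. By \eqref{legendre},
\[
|\ell_{v'}(f)|\ge\eta^{1+d(v)}p^{-Nh}.
\]
Comparing this with \eqref{upper} gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(i) The first assertion follows from Proposition \ref{sufficient}. Suppose that the map on $H^n$ is surjective on one stalk. Then \eqref{key} holds with $k=0$. So for $v\in S\setminus S'$ we have $\eta^{d(v)}\le Cp^{-h}$ whenever $|\gamma+v|_p\le p^{-h}$. This forces $\gamma+v\neq0$ and gives \eqref{NR}.

(ii) The set $S_m=\{v\in S:d(v)\le m\}$ is finitely generated. If $\gamma$ is nonresonant along $S\setminus S_m$, then $C^\bullet_\gamma(S)$ is quasi-isomorphic to $C^\bullet_\gamma(S_m)$ by (i). The latter complex is coherent by Proposition \ref{coherent}.

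Conversely, suppose that one stalk of $H^n(C^\bullet_\gamma(S))$ is finitely generated. Apply Proposition \ref{estimate} with $S'=\emptyset$. Let $\epsilon>0$ satisfy $p^{(N+1)\epsilon}\le\rho$. Take $\eta=p^{-\epsilon/2}$ and $h=\lceil\epsilon d(v)\rceil$. If $|\gamma+v|_p\le p^{-h}$, then \eqref{key} gives
\[
p^{-\epsilon d(v)/2}\le C'p^{-\epsilon d(v)}
\]
with $C'$ independent of $v$, and this bounds $d(v)$. Hence for each small $\epsilon>0$ there is an $m_\epsilon$ such that
\[
|\gamma+v|_p\ge p^{-\epsilon d(v)}\qquad\text{for all }v\in S\setminus S_{m_\epsilon}.
\]
Fix one such value $\epsilon_0$, and put $m=m_{\epsilon_0}$. For any smaller $\epsilon$, the bound for $\epsilon_0$ keeps $|\gamma+v|_p$ away from zero on $S_{m_\epsilon}\setminus S_m$. So $\gamma$ is nonresonant along $S\setminus S_m$.
\end{proof}

\begin{lem}\label{facets}
For $m_0\in\N$, let $Q_{m_0}=\{v\in\Z^n:H_b(v)<-m_0\text{ for some }b\}$.
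\begin{itemize}
\item[(i)] $\gamma$ is nonresonant along $Q_{m_0}$ if and only if each $H_b(\gamma)$ has type $1$ and lies outside $\Z_{>m_0}$.
\item[(ii)] $\gamma$ is nonresonant along $\{v:d(v)>m\}$ for some $m$ if and only if each $H_b(\gamma)$ has type $1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $m(v)$ be the maximum of $0$ and the numbers $-H_b(v)$. The vector $w=\sum_jw_j$ has $H_b(w)\ge1$ for all $b$, so $v+m(v)w\in\delta$. The function $d$ is bounded on $\delta\cap\Z^n$, and the $H_b$ are nonnegative on $\N A$. Hence there is a constant $C$ with
\begin{equation}\label{compare}
m(v)\le Cd(v),\qquad d(v)\le C(1+m(v)).
\end{equation}
In particular (ii) follows from (i).

The condition on the $H_b(\gamma)$ in (i) is equivalent to the following: for each $0<\eta<1$ there is a $c>0$ with
\begin{equation}\label{onesided}
|H_b(\gamma)-m|_p\ge c\eta^m\qquad\text{for all }b\text{ and all integers }m>m_0 .
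\end{equation}
For $v\in Q_{m_0}$, choose $b$ with $H_b(v)=-m(v)$. Then $|\gamma+v|_p\ge|H_b(\gamma)-m(v)|_p$. So \eqref{onesided} and \eqref{compare} imply \eqref{NR}.

Conversely, assume \eqref{NR}. Fix $b$, and choose $e\in\Z^n$ with $H_b(e)=1$. The lattice points of the facet $\delta\cap\ker H_b$ form a monoid that generates $\Z^n\cap\ker H_b$ as a group. They are therefore dense in the kernel of $H_b$ on $\Z_p^n$. Choose such points $z_i$ converging to $H_b(\gamma)e-\gamma$. For $m>m_0$, the vectors $v_i=z_i-me$ lie in $Q_{m_0}$. They satisfy $d(v_i)\le C'm$, with $C'$ independent of $i$ and $m$. Moreover $\gamma+v_i\to(H_b(\gamma)-m)e$. Passing to the limit in \eqref{NR} gives $|H_b(\gamma)-m|_p\ge c\eta^{C'm}$. As $\eta$ is arbitrary, this is \eqref{onesided}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} to $S=\Z^n$ and $S'=\delta\cap\Z^n$. Then $S\setminus S'=Q_0$, and Lemma \ref{facets} translates the two conditions.
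\end{proof}

\begin{proof}[Proof of Corollary \ref{SW}]
By Theorem \ref{general}(i), the map is an isomorphism exactly when $\gamma$ is nonresonant along $\Z^n\setminus\N A$. This is equivalent to nonresonance along $\{d>m\}$ for some $m$, together with nonresonance along $\{0<d\le m\}$ for all $m$. The first condition is described by Lemma \ref{facets}(ii). For the second, note that $\{0<d\le m\}$ is the union of the finitely many sets $(\mu+\N A)\setminus\N A$ with $|\mu|\le m$.
\end{proof}

\begin{rmk}\label{examples}
(1) Consider the number $\lambda=\sum_lp^{r_l}$ of \cite{LZ}, where $r_1=1$ and $r_{l+1}=(l+1)p^{r_l}$. Its partial sums show that $\type(\lambda)<1$, so both $\lambda$ and $-\lambda$ are Liouville. On the other hand, the least nonnegative residue of $\lambda$ modulo $p^k$ is at most $\frac23p^k$. Hence $|\lambda+m|_p\ge1/(3m)$ for $m\ge1$, and $\type(-\lambda)=1$. For $A=(1)$, the morphism $\theta$ is therefore a quasi-isomorphism at $\gamma=-\lambda$ but not at $\gamma=\lambda$.

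(2) For $e\ge2$ put
\[
A_e=\begin{pmatrix}e&0&1\\0&1&1\end{pmatrix}.
\]
Take $A=A_p$ and $\gamma=0$. Every point of $\N^2\setminus\N A$ has first coordinate prime to $p$. So Theorems \ref{general} and \ref{main} give $\mathcal M^\dagger_0\cong H^2(\Hyp_0)$. However, $0$ lies in the Zariski closure of the points $(1+pk,0)$, $k\in\N$, which belong to $(-w_2+\N A)\setminus\N A$. Thus $0$ is strongly resonant in the sense of \cite{SW}, and the comparison over $\mathbb C$ fails.
\end{rmk}

\section{Proof of Theorems \ref{classification}, \ref{frobenius} and \ref{rank}}\label{s4}

\subsection{Isomorphism classes}
Let $S$ be finitely generated. By \ref{known}(1), the module of global sections of $H^n(C^\bullet_\gamma(S))$ is
\[
M=L^\dagger(S)\Big/\sum_iE_iL^\dagger(S).
\]
Call a $K$-linear form $\ell$ on $M$ \emph{continuous} if $P\mapsto\ell(Pm)$ is continuous on $D^\dagger$ for every $m\in M$. This notion depends only on the $D^\dagger$-module $M$. By Proposition \ref{coherent}, it means that $\ell$ is continuous as a form on $L^\dagger(S)$.

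\begin{lem}\label{detect}
Let $\beta\in\Z_p^n$. Then $\beta\in(\gamma+S+\Z\tau)\cap\Z_p\tau$ if and only if $M$ has a nonzero continuous linear form which kills $Z_{i,\beta}M$ for all $i$ and $x_jM$ for all $j\notin\tau$.
\end{lem}

\begin{proof}
Let $\ell$ be such a form. It is nonzero on some monomial $f=x^ut^v$ with $v\in S$, and necessarily $u\in\N^\tau$. Put $\mu=v-Au$. By \eqref{diagonal},
\[
(E_i-Z_{i,\beta})f=(\gamma+\mu-\beta)_if.
\]
Hence $\beta=\gamma+\mu\in\gamma+S+\Z\tau$. Suppose that $\beta\notin\Z_p\tau$. Lemma \ref{bezout} and \eqref{diagonal} then give
\[
f=\sum_i\Big(Z_{i,\beta}-\sum_{j\notin\tau}w_{ij}x_j\partial_j\Big)(g_if),
\]
where $g_if\in L^\dagger(S)$. So $\ell(f)=0$, a contradiction.

Conversely, let $\beta$ lie in the stated set, and put $\mu=\beta-\gamma$. Choose $s^0\in\Z_p^\tau$ with $\beta+As^0=0$. For $f\in L^\dagger(S)$, let $\bar f$ be the restriction of $f_\mu$ to $\Z_p^\tau\subseteq\Z_p^N$. By Amice's theorem \cite{Am}, each $\cA_\rho$ embeds continuously in the space of functions analytic on the cosets of some $p^h\Z_p^N$. Thus the Taylor coefficients of $\bar f$ at $s^0$ are continuous linear forms in $f$. They are not all zero, since $\mu+Au\in S$ for some $u\in\N^\tau$, and then $f=x^ut^{\mu+Au}$ gives a nonzero polynomial $\bar f$.

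Let $\ell$ be a Taylor coefficient which is nonzero as a form in $f$, and whose total order is least with this property. Both $E_i$ and $Z_{i,\beta}$ multiply $\bar f$ by $(\beta+As)_i$, which vanishes at $s^0$. So $\ell$ kills their images. Finally, $\overline{x_jf}=0$ for $j\notin\tau$, because $\binom su$ vanishes on $s_j=0$ when $u_j>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Clearly (a) implies (b). By Lemma \ref{detect}, (b) implies (c).

Assume (c), and suppose that (d) fails. By symmetry, we may assume that there is a sequence $y_k\to0$ in $(\gamma+S)\setminus(\gamma'+S')$. After passing to a subsequence, we have $y_k=\gamma+v+Au_k$ with a fixed $v\in S$ and with $u_k\in\N^N$. We may also assume that each coordinate of $u_k$ is constant or tends to $+\infty$. Let $\tau$ be the set of coordinates of the second kind. Then $y_1-y_k\in\Z\tau$ for all $k$, so $y_1\in\Z_p\tau$. By (c), we have $y_1+Az\in\gamma'+S'$ for some $z\in\Z^\tau$. For large $k$ we have $u_k-u_1\ge z$, and hence $y_k\in\gamma'+S'$. This is a contradiction.

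Assume (d). If both sets avoid a neighborhood of $0$, then both complexes are acyclic, by Theorem \ref{general}(i) applied to the empty subset. Otherwise $\gamma-\gamma'\in\Z^n$, and after translating $S'$ we may assume that $\gamma=\gamma'$. The function $d$ is bounded on $S\cup S'$, so $\gamma$ is nonresonant along the symmetric difference of $S$ and $S'$. By Theorem \ref{general}(i), both complexes map quasi-isomorphically to $C^\bullet_\gamma(S\cup S')$.
\end{proof}

It follows that the conditions in Theorem \ref{main}(i) and Corollary \ref{SW} are necessary even for an abstract isomorphism.

\begin{cor}
Let $S$ be finitely generated. If $H^n(C^\bullet_\gamma(S))$ and $H^n(\Hyp_\gamma)$ are isomorphic $\cD$-modules, then the natural map $C^\bullet_\gamma(S)\to\Hyp_\gamma$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
The module $H^n(\Hyp_\gamma)$ is coherent. By Theorem \ref{general}, the map $C^\bullet_\gamma(S_m)\to\Hyp_\gamma$ is a quasi-isomorphism for $S_m=\{v\in\Z^n:d(v)\le m\}$ and all large $m$. We may assume that $S\subseteq S_m$. By Theorem \ref{classification}, the sets $\gamma+S$ and $\gamma+S_m$ coincide near $0$. Now apply Theorem \ref{general}(i) to $S\subseteq S_m$.
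\end{proof}

\subsection{Frobenius structures}
Let $S$ be finitely generated, and let $r>1$ be a power of $q$. After an integral translation preserving $Y=\gamma+S$, we may assume that $\gamma=r\gamma^\flat$ with $\gamma^\flat\in\Z_p^n$. Put
\[
S^\flat=\{v\in\Z^n:rv\in S\},\qquad Y^\flat=\gamma^\flat+S^\flat=\{y\in\Z_p^n:ry\in Y\}.
\]
The set $S^\flat$ is stable under $\N A$ and lies at bounded distance from $\delta$. So it is finitely generated.

\begin{prop}\label{descent}
We have $C^\bullet_\gamma(S)\cong\Fr_r^*C^\bullet_{\gamma^\flat}(S^\flat)$ in $D^b_{\mathrm{coh}}(\cD)$.
\end{prop}

\begin{proof}
By \ref{known}(1) we may work with global sections. Let $C'$ be the complex with connection obtained from $C^\bullet_\gamma(S)$ by replacing $F(x,t)$ with $F(x^r,t^r)$. Dwork's series $\exp(\pi z-\pi z^r)$ and its inverse are overconvergent. Hence multiplication by $\exp(\pi F(x,t)-\pi F(x^r,t^r))$ is a horizontal isomorphism $C^\bullet_\gamma(S)\to C'$.

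The complex $C'$ is the Koszul complex of the operators
\[
t_i\partial_{t_i}+\gamma_i+r\pi\sum_jw_{ij}x_j^rt^{rw_j}.
\]
It splits as a direct sum over the classes of the exponent $v$ modulo $r\Z^n$. On a nonzero class there is an $i$ with $|v_i+\gamma_i|_p\ge p|r|_p$ throughout the class. For $\rho$ close to $1$, the $i$-th operator is then invertible by a geometric series. So this summand is acyclic.

The complex $\Fr_r^*C^\bullet_{\gamma^\flat}(S^\flat)$ is built from $S^\flat$, $\gamma^\flat$ and $F(x^r,t)$. Pulling back forms by $t\mapsto t^r$ identifies it with the summand of class zero. The resulting quasi-isomorphism to $C^\bullet_\gamma(S)$ is continuous, $\cO$-linear and horizontal. It is therefore $D^\dagger$-linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frobenius}]
Put $\mathcal M^\flat=H^n(C^\bullet_{\gamma^\flat}(S^\flat))$. Then $\mathcal M\cong\Fr_r^*\mathcal M^\flat$ by Proposition \ref{descent}. By \ref{known}(2), we have $\Fr_r^*\mathcal M\cong\mathcal M$ if and only if $\mathcal M\cong\mathcal M^\flat$. By Theorem \ref{classification}, this holds if and only if $\Lambda_\tau(Y)=\Lambda_\tau(Y^\flat)$ for all $\tau$.

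The group $\Z_p\tau/\Z\tau$ is a finite product of copies of $\Z_p/\Z$, so multiplication by $p$ is bijective on it. A vector $\beta$ lies in $Y+\Z\tau$ exactly when $\beta+k\sum_{j\in\tau}w_j\in Y$ for some $k\in\N$, and then this holds for all larger $k$. The same is true for $Y^\flat$. Hence $\Lambda_\tau(Y^\flat)=r^{-1}\Lambda_\tau(Y)$, which proves (i).

If $\gamma\in\Q^n$, every element of $\Lambda_\tau(Y)$ is torsion, necessarily of order prime to $p$. Some power of $q$ then fixes all of these finitely many elements. Conversely, suppose that $\mathcal M\ne0$. Comparing $S$ with the empty set in Theorem \ref{classification}, we see that some $\Lambda_\tau(Y)$ is nonempty. If $r$ permutes this finite set, its elements are torsion. They are represented by vectors in $\gamma+\Z^n$, so $\gamma\in\Q^n$.
\end{proof}

\begin{rmk}\label{period}
Take the matrix $A_e$ of Remark \ref{examples} with $p\nmid e$, and take $\gamma=(0,-1)$. For $\tau=\{1\}$ we have $\Z_p\tau/\Z\tau=\Z_p/e\Z$ and $\Lambda_\tau(\gamma+\N A)=\{0,1\}$. So $\Fr_r^*\mathcal M^\dagger_\gamma\cong\mathcal M^\dagger_\gamma$ forces $r\equiv1\pmod e$. Thus the least possible $r$ is unbounded, even for this fixed integral parameter.
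\end{rmk}

\subsection{The nondegenerate locus}
For $v\in\delta$, let $\wt(v)=\min\{c\ge0:v\in c\Delta\}$. This function is subadditive, is comparable to $|v|$, and has bounded denominators on $\delta\cap\Z^n$. Let $\mathsf G$ be the graded ring of $\bar\kappa[\delta\cap\Z^n]$ for the filtration by $\wt$. In $\mathsf G$, the product $t^vt^{v'}$ equals $t^{v+v'}$ if $\wt(v+v')=\wt(v)+\wt(v')$, and is zero otherwise. We use the following theorem of Kouchnirenko \cite{Ko}; see also \cite[\S2]{AS}. For $x\in U_0(\bar\kappa)$, the elements
\[
\bar F_i=\sum_{\wt(w_j)=1}w_{ij}x_jt^{w_j}\qquad(1\le i\le n)
\]
form a regular sequence in $\mathsf G$, with finite-dimensional quotient.

We also need the splitting function of Dwork \cite{Dw}. Let $\xi\in K$ be the zero of $\sum_{i\ge0}X^{p^i}/p^i$ with $|\xi-\pi|_p<|\pi|_p$. Put
\[
\xi_l=\sum_{i=0}^l\xi^{p^i}/p^i,\qquad W(z)=\sum_{l\ge0}\xi_lz^{p^l}.
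\]
Then $\ord_p\xi_l\ge p^{l+1}/(p-1)-(l+1)$. Hence $|\pi z-W(z)|_p<|\pi|_p$ on a disc of radius greater than $1$, and $\exp(\pi z-W(z))$ is a unit there. Moreover $\exp(W(z)-W(z^p))=\mathrm{AH}(\xi z)$, where $\mathrm{AH}\in1+X\Z_p[[X]]$ is the Artin--Hasse series.

\begin{proof}[Proof of Theorem \ref{rank}]
Let $\sU=\operatorname{Spf}B^\circ$ be a nonempty affine open subset of $U_0$, and put $B=B^\circ[1/p]$. Fix a rational number $\sigma$ with $1/(p-1)<\sigma<p/(p-1)$. For $r=p^h$, let $V_r$ be the Banach algebra of series $\sum_{v\in\delta\cap\Z^n}a_vt^v$ with $a_v\in B$ and $|a_v|\,p^{\sigma\wt(v)/r}\to0$. Then $\cL(\sU)=\bigcup_rV_r$.

\medskip
\textbf{Claim.} For large $r$, the module $M_r=V_r/\sum_iE_iV_r$ is projective of rank $n!\vol(\Delta)$ over $B$, and it is generated by classes of Laurent polynomials.
\medskip

For large $r$, the series
\[
\Theta(z)=\exp(\pi z-W(z^r))=\exp(\pi z-W(z))\prod_{i=0}^{h-1}\mathrm{AH}(\xi z^{p^i})
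\]
is a unit on the disc $|z|_p\le p^{\sigma/r}$, because $\sigma/p<1/(p-1)$. Conjugation by $\prod_j\Theta(x_jt^{w_j})$ changes $E_i$ into
\[
E_i'=t_i\partial_{t_i}+\gamma_i+r\sum_{l\ge0}\xi_lp^l\sum_jw_{ij}(x_jt^{w_j})^{rp^l}.
\]
Put $c=p/(p-1)-\sigma$, so that $0<c<1$. The term of index $l$ has norm at most $|r|_p\,p^{1-cp^l}$, which is less than $p|r|_p$. The Koszul complex of the $E_i'$ splits over the classes of $v$ modulo $r\Z^n$. As in Proposition \ref{descent}, every class with $\gamma+v\notin r\Z_p^n$ gives an acyclic summand. On the one remaining class, $t_i\partial_{t_i}+\gamma_i$ has norm at most $|r|_p$.

The claim may be checked after a finite extension of $K$. So assume that $K$ contains an element $\omega$ with $|\omega|_p=p^{-\sigma/r}$, together with a root of it that makes all $\omega^{\wt(v)}$ defined. The elements $\omega^{\wt(v)}t^v$ form an orthonormal basis of $V_r$ over $B$. Divide the $E_i'$ by $r\xi\omega^{-r}$, whose absolute value is $|r|_p\,p^{1-c}$. On the remaining class, the resulting operators preserve the unit ball. Modulo a uniformizer only the term $l=0$ survives. It becomes multiplication, in the graded ring, by
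\[
\sum_{\wt(w_j)=1}w_{ij}x_j^rt^{rw_j}=\bar F_i^{\,r}.
\]

At a geometric closed point of $\sU$, the $\bar F_i^{\,r}$ form a regular sequence in $\mathsf G$ with finite-dimensional quotient. So the summand of $\mathsf G$ belonging to our class is a graded free module over the polynomial ring $\bar\kappa[\bar F_1^{\,r},\dots,\bar F_n^{\,r}]$, of some finite rank $\nu$. As $X\to\infty$, its dimension in degrees at most $X$ is asymptotic to $\nu(X/r)^n/n!$. Counting lattice points shows that it is also asymptotic to $\vol(\Delta)(X/r)^n$. Hence $\nu=n!\vol(\Delta)$.

Let $\bar B$ be the reduction of $B^\circ$, which is a domain. Each graded piece of the reduced Koszul complex is a complex of finite free $\bar B$-modules, and it is exact in degrees less than $n$ at every closed point. So the reduced complex is exact in degrees less than $n$, and its $H^n$ is projective of rank $\nu$.

By successive approximation, $H^n$ of the complex of unit balls is finitely generated over $B^\circ$. It has no $p$-torsion, because $H^{n-1}$ of the reduction vanishes. It is therefore projective of rank $\nu$. By Nakayama's lemma, every dense $B$-submodule of $V_r$ maps onto $M_r$. This applies to the Laurent polynomials, and the claim follows.

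The maps $M_r\to M_{pr}$ are thus surjections between projective modules of equal rank, so they are isomorphisms. For the same reason, the formation of $M_r$ commutes with restriction to smaller affine open sets. Therefore $H^n(C^\bullet_\gamma(\cL))|_{U_0}$ is $\cO$-coherent and locally projective of rank $n!\vol(\Delta)$. Proposition \ref{coherent} and \ref{known}(3) now give the first assertion.

Suppose that every $H_b(\gamma)$ has type $1$. For large $k$, the vector $\gamma'=\gamma-k\sum_jw_j$ satisfies the condition of Theorem \ref{main}(i). Then $\Hyp_\gamma\cong\Hyp_{\gamma'}\cong C^\bullet_{\gamma'}(\cL)$, and the first assertion applies. If some $H_b(\gamma)$ has type less than $1$, then by Theorem \ref{main}(ii) the module $H^n(\Hyp_\gamma)$ is not $\cO$-coherent on any nonempty open set.
\end{proof}

\end{document}
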